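\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\n}{\nabla}
\numberwithin{equation}{section}

\title{The affine r-map via the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Alekseevsky and Cort\'es that the
tangent bundle of an affine special real manifold $M$ is affine special
K\"ahler. The metric identifies $TM$ with $T^*M$, and we show that the special
connection then becomes the flat connection which exists on the cotangent
bundle of every affine manifold. The proof needs no curvature calculation, no
Christoffel symbols of the K\"ahler metric and no prepotential. The extension
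to Hessian manifolds follows by replacing the metric with its Taylor
polynomial of first order.
\end{abstract}

\tableofcontents

\section*{Introduction}
{\it Affine special real geometry} and {\it affine special K\"ahler geometry}
govern the scalar fields of rigid vector multiplets in five and four
dimensions, respectively. Reduction on a circle leads from the first to the
second. This passage is called the (rigid or affine) {\it r-map}
\cite{dWvP,CMMS}, see \cite{CM2} for a survey. We use the intrinsic
definitions of \cite{AC} and \cite{F}. Metrics may have any signature.

\begin{Def}
Let $\n$ be a flat torsion-free connection on a pseudo-Riemannian manifold
$(M,g)$. One calls $(M,g,\n)$ {\sf Hessian} if $S=\n g$ is totally symmetric,
and {\sf (affine) special real} if in addition $\n S=0$.
\end{Def}

\begin{Def}
A connection $\n$ on a pseudo-K\"ahler manifold $(N,g,J)$ is {\sf symplectic}
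if it preserves $\omega=g(\cdot,J\cdot)$, and {\sf special} if
$(\n_XJ)Y=(\n_YJ)X$ for all $X,Y$. One calls $(N,g,J,\n)$ {\sf (affine)
special K\"ahler} if $\n$ is flat, torsion-free, symplectic and special.
\end{Def}

Alekseevsky and Cort\'es define a metric $g^N$, a complex structure $J$ and a
connection $\n^N=D^N-\hat S^N$ on the tangent bundle $N=TM$ of a Hessian
manifold. Here $D^N$ is the Levi-Civita connection of $g^N$ and $\hat S^N$ is
a tensor built from $S$. Their main theorem \cite[Theorem 2]{AC} says that
\[ \mathbf r:\ (M,g,\n)\ \longmapsto\ (N,g^N,J,\n^N) \]
takes special real manifolds to special K\"ahler manifolds.

The main point is the flatness of $\n^N$. In \cite{AC} it is proved by
determining the Christoffel symbols of $D^N$, then those of $\n^N$, and
differentiating the latter to find the curvature block by block. Another
route goes through prepotentials, see \cite{CMMS} and
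\cite[Section 3.1]{MV}. One writes $g$ locally as the Hessian of a cubic
polynomial, extends the polynomial holomorphically and applies the theorem
that a nondegenerate holomorphic function defines a special K\"ahler structure
\cite{F,H,ACD}. The resulting local connections then have to be compared with
$\n^N$.

In this paper we start from a connection which is visibly flat and globally
defined. Affine coordinates $x^i$ on $M$ induce coordinates $(x^i,u^i)$ on
$TM$ and $(x^i,p_i)$ on $T^*M$. The latter form an affine atlas, which we
carry over to $TM$ by lowering the index:
\[ p_i=g_{ij}u^j. \]
The differential of this equation shows both that the flat connection of the
atlas is special K\"ahler and that it equals $\n^N$, see Theorem
\ref{mainThm}. As an application, we recover the results of \cite{AC} on the
connection $\n^N$ and its curvature for an arbitrary Hessian manifold, see
Corollaries \ref{HessCor} and \ref{flatCor}.

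Several ingredients are known. The K\"ahler structure on $TM$ goes back to
Dombrowski and Shima \cite{D,Sh}. Its K\"ahler form is known to correspond to
the canonical symplectic form of $T^*M$, see \cite[Theorem 3.1]{Sa}. The use
of flat Darboux coordinates in special K\"ahler geometry is taken from Freed
and Hitchin \cite{F,H}, and our $p_i$ agree up to a factor with the
coordinates supplied by the prepotential, see the remark after Theorem
\ref{mainThm}. Special K\"ahler structures on cotangent bundles of flat
pseudo-Riemannian Lie groups, where $S=0$, occur in \cite{V}. What we add is
the identification of $\n^N$ with the flat connection of $T^*M$ and the proof
based on it. None of the results just quoted is assumed below.

\section{Hessian metrics and special connections}
Let $(M,g,\n)$ be a Hessian manifold and let $x^i$ be local $\n$-affine
coordinates. With summation over repeated indices,
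\[ dg_{ij}=S_{ijk}\,dx^k, \]
where $S_{ijk}$ is totally symmetric. The manifold is special real precisely
when the $S_{ijk}$ are locally constant.

\begin{Ex}\label{TaylorEx}
For a point $m$ in the domain of the coordinates put
\[ \tilde g_{ij}=g_{ij}(m)+S_{ijk}(m)\,\bigl(x^k-x^k(m)\bigr). \]
Near $m$ the tensor $\tilde g$ is nondegenerate and $(\tilde g,\n)$ is a
special real structure. The metrics $g$ and $\tilde g$ have the same $1$-jet
at $m$.
\end{Ex}

We need two standard facts. For the first see \cite{Sh}. The second is an
observation of Hitchin \cite[Proposition 1.24]{F} read backwards, cf.\
\cite[Section 2.1]{CM1}.

\begin{Prop}\label{stdProp}
Let $g$ be a pseudo-Riemannian metric with Levi-Civita connection $D$, and let
$\n$ be a torsion-free connection for which $\n g$ is totally symmetric.
\begin{itemize}
\item[(i)] $2g(D_XY-\n_XY,Z)=(\n_Xg)(Y,Z)$.
\item[(ii)] If $(g,J)$ is pseudo-K\"ahler and $\n$ is symplectic, then $\n$ is
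special.
\end{itemize}
\end{Prop}

\pf (i) Define $T$ by $2g(T_XY,Z)=(\n_Xg)(Y,Z)$. Then $T_XY=T_YX$ and
$g(T_XY,Z)+g(Y,T_XZ)=(\n_Xg)(Y,Z)$. So $\n+T$ is torsion-free and metric, and
therefore equals $D$.

(ii) From $g=\omega(J\cdot,\cdot)$ and $\n\omega=0$ we get
$\omega((\n_XJ)Y,Z)=(\n_Xg)(Y,Z)$, which is symmetric in $X$ and $Y$. \qed

\section{The special K\"ahler structure of the tangent bundle}
We first recall the structures defined in \cite{AC}. Let $(M,g,\n)$ be Hessian
and let $(x^i,u^i)$ be the coordinates of the point
$u^i\,\partial/\partial x^i$ of $N=TM$. An affine change of coordinates
$x\mapsto Lx+c$ induces $u\mapsto Lu$. Hence a tangent vector $A$ of $N$ is,
independently of the chart, a pair $(X,U)$ of tangent vectors of $M$, where
$X^i=dx^i(A)$ and $U^i=du^i(A)$. Throughout we write
\[ A=(X,U),\qquad B=(Y,V),\qquad C=(Z,W). \]
With $\hat S=D-\n$, the definitions are
\begin{gather*}
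JA=(-U,X),\qquad g^N(A,B)=g(X,Y)+g(U,V),\\
\hat S^N_AB=(\hat S_XY-\hat S_UV,\,-\hat S_XV-\hat S_UY),\qquad
\n^N=D^N-\hat S^N .
\end{gather*}
Clearly $J$ is orthogonal, and it is integrable, with holomorphic coordinates
$x^j+\sqrt{-1}\,u^j$. By Proposition \ref{stdProp} (i), the definition of
$\hat S^N$ amounts to
\begin{equation}\label{SNEqu}
2g^N(\hat S^N_AB,C)=S(X,Y,Z)-S(X,V,W)-S(U,Y,W)-S(U,V,Z).
\end{equation}
In terms of the one-forms $\theta_i=g_{ij}\,du^j$, the metric and
$\omega=g^N(\cdot,J\cdot)$ are
\begin{equation}\label{gEqu}
g^N=g_{ij}\,dx^i\otimes dx^j+g^{ij}\,\theta_i\otimes\theta_j,\qquad
\omega=\theta_i\wedge dx^i,
\end{equation}
where $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

Now put $p_i=g_{ij}u^j$. The functions $(x^i,p_i)$ are coordinates on $N$,
since they are the pull-backs of the canonical coordinates of $T^*M$ under the
diffeomorphism $g:TM\to T^*M$. The change $x\mapsto Lx+c$ induces the linear
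change $p\mapsto (L^t)^{-1}p$. Thus there is a unique connection $\n'$ on $N$
with
\[ \n' dx^i=\n' dp_i=0 \]
in all these charts, and it is flat and torsion-free.

\begin{Th}\label{mainThm}
If $(M,g,\n)$ is special real, then $\n^N=\n'$ and $(N,g^N,J,\n^N)$ is special
K\"ahler.
\end{Th}

\pf The differential of $p_i=g_{ij}u^j$ is
\begin{equation}\label{keyEqu}
dp_i=\theta_i+S_{ijk}\,u^j\,dx^k .
\end{equation}
First take the wedge product with $dx^i$. The last term drops out by the
symmetry of $S$, which leaves $\omega=dp_i\wedge dx^i$. So $(g^N,J)$ is
pseudo-K\"ahler and $\n'$ is symplectic.

Next apply $\n'_A$ to (\ref{keyEqu}). The $S_{ijk}$ are locally constant, so
\begin{equation}\label{thetaEqu}
\n'_A\theta_i=-S_{ijk}\,U^j\,dx^k .
\end{equation}
As $d(g^{-1})=-g^{-1}(dg)g^{-1}$ and $g^{ij}\theta_j=du^i$, the product rule
applied to (\ref{gEqu}) gives
\[
\n'_Ag^N=S_{ijk}X^k\,(dx^i\otimes dx^j-du^i\otimes du^j)
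+\n'_A\theta_i\otimes du^i+du^i\otimes\n'_A\theta_i .
\]
By (\ref{thetaEqu}), the values of these four terms on $(B,C)$ are
\[
(\n'_Ag^N)(B,C)=S(X,Y,Z)-S(X,V,W)-S(U,Y,W)-S(U,V,Z).
\]
This is totally symmetric in $A,B,C$, so Proposition \ref{stdProp} applies to
$(g^N,\n')$. By (ii), $\n'$ is special. By (i) and (\ref{SNEqu}),
$D^N-\n'=\hat S^N$, that is, $\n'=\n^N$. \qed

\noindent
{\bf Remark:} Suppose that $g_{ij}=\partial_i\partial_jh$ for a cubic
polynomial $h$, and let $F=h/(2\sqrt{-1})$ be the prepotential, a function of
$z=x+\sqrt{-1}\,u$. Since $\partial_ih$ is quadratic, the imaginary part of
$(\partial_ih)(z)$ is $g_{ij}(x)u^j$. Hence
$p_i=2\,\mathrm{Re}\,(\partial F/\partial z^i)$, and $\n^N$ is also the flat
connection defined by $F$.

\medskip
The case of a general Hessian manifold is a consequence of the theorem.

\begin{Cor}\label{HessCor}
For every Hessian manifold $(M,g,\n)$ the pair $(g^N,J)$ is pseudo-K\"ahler,
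$\n^N$ is torsion-free, symplectic and special, and $\n^Ng^N$ is totally
symmetric. In affine coordinates,
\begin{equation}\label{connEqu}
\n^N_Adx^i=0,\qquad \n^N_A\theta_i=-S_{ijk}\,U^j\,dx^k .
\end{equation}
\end{Cor}

\pf Fix an affine chart and a point $m$ in it. By Theorem \ref{mainThm} and
its proof, all the assertions hold for the special real metric $\tilde g$ of
Example \ref{TaylorEx}. The complex structure $J$ does not depend on the
metric. At each point of the fibre $T_mM$, the metrics $g$ and $\tilde g$
yield the same $S_{ijk}$ and the same $1$-jets of $g^N$, $\omega$ and
$\theta_i$. Hence they yield the same $D^N$, $\hat S^N$ and $\n^N$ at that
point. The assertions involve only these data, so they hold for $g$ along
$T_mM$, and $m$ was arbitrary. \qed

\begin{Cor}\label{flatCor}
Let $(M,g,\n)$ be Hessian and define $P$ by
$g(P_{X,Y}Z,W)=(\n_XS)(Y,Z,W)$. Then $\n^N$ has curvature
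\[ R(A,B)C=(0,\ P_{X,V}Z-P_{Y,U}Z). \]
In particular, the flatness of $\n^N$, the Hessian property of $(N,g^N,\n^N)$
and the special real property of $(M,g,\n)$ are equivalent.
\end{Cor}

\pf Take $A$ and $B$ with constant components in the coordinates $(x^i,u^i)$.
Applying (\ref{connEqu}) twice gives $R(A,B)\,dx^i=0$ and
\[ R(A,B)\,\theta_i=-\bigl((XS_{ijk})V^j-(YS_{ijk})U^j\bigr)\,dx^k . \]
Since $R(A,B)$ acts on one-forms by $\alpha\mapsto-\alpha\circ R(A,B)$, this
is the stated formula. Setting $U=0$ in it, we see that $R$ vanishes exactly
when $\n S$ does. By Corollary \ref{HessCor}, flatness is the only condition
which $(N,g^N,\n^N)$ needs in order to be Hessian. \qed

\end{document}
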